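\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\La}{\Lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\ks}{\operatorname{ks}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Rot}{\operatorname{Rot}}
\newcommand{\wt}{\widetilde}
\newcommand{\onu}{\overline{\nu}}

\begin{document}
\title{Homeomorphisms of surfaces in $4$-manifolds via Lagrangians}
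\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conway and Kasprowski found a criterion for two locally flat surfaces with cyclic knot group in a simply-connected $4$-manifold to be equivalent.
We give a short proof of their theorem for all the surfaces it covers: orientable or not, closed or with boundary.
The proof also shows that their condition on relative $k$-invariants can always be omitted.
The main step is an elementary construction of a Lagrangian for the equivariant intersection form of the union of the two surface exteriors.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

This paper is about deciding when two locally flat surfaces in a simply-connected $4$-manifold $X$ are related by an ambient homeomorphism.
A surface $S\subset X$ is a \emph{$\Z_d$-surface} if its exterior $X_S$ has fundamental group $\Z_d$, where $d\geq 0$ and $\Z_0=\Z$.
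The case $d=0$ was studied by Freedman--Quinn~\cite{FQ} and Conway--Powell~\cite{CP}, the case $d=1$ by Boyer~\cite{Boyer93} and Pyronneau~\cite{Pyronneau}, spheres with $d>0$ by Lee--Wilczy\'nski~\cite{LW90,LW93}, and nonorientable surfaces in $S^4$ by Lawson~\cite{Lawson} and Conway--Orson--Powell~\cite{COP}, among others.

Conway and Kasprowski recently obtained one criterion for all $d$~\cite[Theorems 1.6 and 1.17]{CK}.
Their proof adapts their homotopy classification of $4$-manifolds with boundary~\cite{CK4}, which rests on a relative $k$-invariant~\cite{CKk} and on the analysis of a primary and a secondary obstruction.
We give a direct proof that uses no result from these three papers.
Its inputs are obstruction theory, the standard tools of topological $4$-manifold theory, and surgery for cyclic groups.

\subsection{The main theorem}
We treat closed surfaces and surfaces with boundary together.
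Thus either $X$ and the $\Z_d$-surfaces $S_0,S_1\subset X$ are closed, or $\partial X=S^3$ and both surfaces bound a knot $K$ with exterior $E_K$.
In the closed case, $K$ and $E_K$ are empty and conditions involving them are vacuous.

An isomorphism $H\colon\onu(S_0)\to\onu(S_1)$ of normal disc bundles that is the identity over $K$ gives a homeomorphism
\[
h:=\id_{E_K}\cup H|\colon\partial X_{S_0}\to\partial X_{S_1}.
\]
We call $H$ \emph{admissible} if it preserves the orientations of the total spaces and $h$ descends to an isomorphism $\pi_1(X_{S_0})\to\pi_1(X_{S_1})$; compare~\cite[Remark 1.7]{CK}.
We then use $h$ to identify these groups, call them $\pi$, and set $\La:=\Z[\pi]$.

For a $4$-manifold $M$ with cyclic fundamental group $\pi$, write $\lambda_M$ for the equivariant intersection form on $H_2(M;\La)$, and consider the surjection
\[
\partial\colon H_2(M;\La)^*\cong H^2(M;\La)\cong H_2(M,\partial M;\La)\to H_1(\partial M;\La).
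\]
An isometry $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ determines an isomorphism $\partial F\colon H_1(\partial M_0;\La)\to H_1(\partial M_1;\La)$ by the rule $\partial F(\partial(\beta\circ F))=\partial\beta$.
Given $h\colon\partial M_0\to\partial M_1$, the pair $(F,h)$ is \emph{compatible} if $\partial F=h_*$.
Finally, the \emph{quadratic form} $q_S$ of a characteristic surface $S$ is its Freedman--Kirby form~\cite{FK} if $S$ is orientable and its Guillou--Marin form~\cite{GM} otherwise.

\begin{theorem}
\label{thm:Main}
Let $S_0,S_1\subset X$ be $\Z_d$-surfaces as above that have the same Euler number and are both characteristic or both ordinary.
If $K\neq\emptyset$ and $d>0$ is not prime, suppose that the branched cover $\Sigma_d(K)$ is a rational homology sphere.
For a homeomorphism $\theta\colon S_0\to S_1$ that is the identity on $K$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
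\item The map $\theta$ extends to a homeomorphism $(X,S_0)\to(X,S_1)$ that is the identity on $\partial X$.
\item There are an admissible bundle isomorphism $H$ covering $\theta$ and an isometry $F\colon\lambda_{X_{S_0}}\cong\lambda_{X_{S_1}}$ such that $(F,h)$ is compatible and
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $X$ is spin, $d=1$ and the $S_i$ are nonorientable, then $X_{S_0}\cup_h-X_{S_1}$ is spin;
\item if the $S_i$ are characteristic, then $\theta$ preserves their quadratic forms.
\end{enumerate}
\item There are $H$ and $F$ as in \textup{(2)} such that $(F,h)$ also preserves the relative $k$-invariants.
\end{enumerate}
For spheres, discs, projective planes and Moebius bands, every $\theta$ satisfies \textup{(b)}.
\end{theorem}

The equivalence $(1)\Leftrightarrow(3)$ is the theorem of Conway and Kasprowski, in the sharper form with prescribed $\theta$ from~\cite[Sections 6 and 9]{CK}.
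They obtain $(2)\Rightarrow(1)$ for $d\in\{0,1\}$, and for spheres, projective planes, Moebius bands and discs with nonzero Euler number.
In the other cases this implication appears to be new.
The relative $k$-invariant of $(M,\partial M)$ is the obstruction to extending $\partial M\to P_2(M)$ to a section of the Postnikov fibration $P_2(M)\to K(\pi,1)$.
The proof only uses that homeomorphisms preserve it.

\subsection{Strategy of the proof}
We deduce Theorem~\ref{thm:Main} from a statement about $4$-manifolds.

\begin{theorem}
\label{thm:Manifolds}
Let $M_0,M_1$ be $4$-manifolds with cyclic fundamental group and nonempty connected boundary such that $\pi_1(\partial M_i)\to\pi_1(M_i)$ is onto.
Let $h\colon\partial M_0\to\partial M_1$ be a homeomorphism that descends to an isomorphism $\pi_1(M_0)\cong\pi_1(M_1)=:\pi$, and set $N:=M_0\cup_h-M_1$.
Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
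\item there is an isometry $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ with $\partial F=h_*$;
\item the group $\pi$ acts trivially on the radical of $\lambda_{M_0}$;
\item if $\pi$ has odd order and the $M_i$ are spin, then $N$ is spin;
\item the Kirby--Siebenmann invariants of $M_0$ and $M_1$ agree.
\end{enumerate}
Then $h$ extends to a homeomorphism $M_0\to M_1$.
\end{theorem}

We look for a Lagrangian of $\lambda_N$ that is complementary to both $H_2(M_0;\La)$ and $H_2(M_1;\La)$, and we look for it in the orthogonal complement $E$ of the graph of $-F$.
The key observation is that (ii) forces $\pi$ to act trivially on the quotient of $E$ by its radical.
So the Lagrangian can be chosen by linear algebra over $\Z$, and it is then automatically $\pi$-invariant.
Projection along it is realised by a retraction $N\to M_1$, which restricts to a homotopy equivalence $M_0\to M_1$.
Surgery then gives a homeomorphism.

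\begin{remark}
We record which ideas come from earlier work.
\begin{itemize}
\item For $\pi=1$, the use of a Lagrangian in the union is due to Wall~\cite{Wall64} and, for manifolds with boundary, to Boyer~\cite{Boyer86}, who also changes the isometry when the form is odd.
The statement closest to Theorem~\ref{thm:Manifolds} is in~\cite[Section 3.1]{CK}.
It has a $k$-invariant hypothesis, and its proof uses an element of order two to settle a parity question, as ours does.
\item Detecting the fundamental class in the Postnikov $2$-type by Whitehead's functor $\Gamma$, and the splitting in the proof of Lemma~\ref{lem:pi2}, go back to Hambleton and Kreck~\cite{HK}.
This method is applied to the union $N$ in~\cite{CK4}.
\item Proposition~\ref{prop:Surgery} is known; see~\cite[Proposition 4.6]{LW93} and~\cite[Proposition 1.5]{CK4}.
We include a proof, by a variant of Novikov pinching~\cite{CH},~\cite[Section 5]{KT01} with a projective plane in place of a sphere.
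\item Lemmas~\ref{lem:Characteristic} and~\ref{lem:Spin} condense arguments from~\cite[Section 5]{CK}, which build on~\cite{KT90,Boyer93,COP,Pyronneau}.
\end{itemize}
\end{remark}

\subsection*{Organisation}
Section~\ref{sec:Union} describes the homology of the $M_i$ and of $N$.
Section~\ref{sec:Lagrangian} constructs the Lagrangian.
Section~\ref{sec:Homeo} turns it into a homeomorphism, proving Theorem~\ref{thm:Manifolds}.
Section~\ref{sec:Exteriors} deals with hypotheses (ii) and (iii) for surface exteriors.
Section~\ref{sec:Proof} proves Theorem~\ref{thm:Main}.

\subsection*{Conventions}
Manifolds are topological and embeddings are locally flat.
Apart from covering spaces, manifolds are compact, and they are connected unless the context says otherwise.
Manifolds of dimension $3$ and $4$ are oriented, and homeomorphisms between them preserve orientations.
A tilde denotes the cover with deck group $\pi$.
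For a $\La$-module $A$, we write $A^*:=\Hom_\La(A,\La)$ and denote the coinvariants by $A_\pi$.
Tensor products are over $\Z$ and carry the diagonal action.

When $\pi$ is finite, taking the coefficient of $1\in\pi$ identifies $A^*$ with $\Hom_\Z(A,\Z)$, and turns $\lambda_M(x,y)$ into the integral intersection number $x\cdot y$ in $\wt M$.
A submodule has the same orthogonal complement for the two forms.

\section{The union of two $4$-manifolds}
\label{sec:Union}

This section collects the homological facts that we need.
In Sections~\ref{sec:Union}--\ref{sec:Homeo}, the data $M_0$, $M_1$, $h$, $\pi$ and $N$ are as in the first two sentences of Theorem~\ref{thm:Manifolds}, and we set
\[
L_i:=H_2(M_i;\La)=\pi_2(M_i).
\]

\subsection{The second homotopy module}
For a free abelian group $A$, let $\Gamma(A)\subset A\otimes A$ be the subgroup of symmetric tensors.

\begin{lemma}
\label{lem:pi2}
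Let $M=M_i$ and $L=L_i$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For every $\La$-module $A$ and every $k\geq3$, we have $H_k(M;A)=0=H^k(M;A)$.
\item The module $L$ embeds in a finitely generated free $\La$-module, and $H_1(\pi;L)=0$.
\item An element of $\Gamma(L)_\pi$ is zero if it is killed by $\alpha\otimes\beta\colon\Gamma(L)_\pi\to(\La\otimes\La)_\pi$ for all $\alpha,\beta\in L^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pair $(M,\partial M)$ is $1$-connected, so (1) follows from Poincar\'e duality.

Let $C\subset M$ be a circle that generates $\pi$.
By (1), the chain complex $C_*(M,C;\La)$ has homology only in degree $2$; call this finitely generated module $P$.
Therefore $\Ext^1_\La(P,A)=H^3(M,C;A)=0$ for all $A$, and $P$ is projective.
If $\pi$ is infinite, the sequence of the pair gives $L=P$.
If $\pi$ is finite, it gives
\[
0\to L\to P\xrightarrow{\varepsilon}\Z\to0,
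\]
whence $H_1(\pi;L)\cong H_2(\pi;\Z)=0$.
This proves (2).

Write $P$ as a summand of $\La^n$, so that $\Gamma(P)$ is a summand of the $\La$-module $\Gamma(\La^n)$.
When $\pi$ is finite, the decomposition $P\cong L\oplus\Z$ of abelian groups shows that
\[
0\to\Gamma(L)\to\Gamma(P)\xrightarrow{\varepsilon\otimes\id}P\to0
\]
is exact, and this sequence splits over $\La$ because $P$ is projective.
So in all cases $\Gamma(L)_\pi\to\Gamma(\La^n)_\pi$ is injective.

The group $\pi$ permutes the standard $\Z$-basis $\{b\}$ of $\La^n$.
It therefore permutes the basis of $\La^n\otimes\La^n$ formed by the $b\otimes b'$, and the basis of $\Gamma(\La^n)$ formed by the $b\otimes b$ and the $b\otimes b'+b'\otimes b$ with $b\neq b'$.
Both groups of coinvariants are free abelian on the orbits.
Distinct orbits in $\Gamma(\La^n)$ map to nonzero elements of $(\La^n\otimes\La^n)_\pi$ with disjoint supports.
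Hence $\Gamma(L)_\pi$ injects into $(\La^n\otimes\La^n)_\pi$, and (3) follows by letting $\alpha$ and $\beta$ range over the coordinates of $\La^n$.
\end{proof}

\subsection{The intersection form of the union}
By van Kampen's theorem, $\pi_1(N)=\pi$.
Set
\[
V:=H_2(N;\La),\qquad\lambda:=\lambda_N.
\]
Since $H^2(\pi;\La)=0=H^3(\pi;\La)$, evaluation identifies $H^2(N;\La)$ with $V^*$ and $H^2(M_i;\La)$ with $L_i^*$.
In particular $\lambda$ is nonsingular.
It pulls back to $\lambda_{M_0}$ on $L_0$ and to $-\lambda_{M_1}$ on $L_1$.
Define $p_i\colon V\to L_i^*$ by $p_i(z):=\lambda(-,z)|_{L_i}$.
Under Poincar\'e duality, this is the restriction $H^2(N;\La)\to H^2(M_i;\La)$.

\begin{lemma}
\label{lem:Union}
For $i=0,1$, there is an exact sequence
\[
0\to L_{1-i}\to V\xrightarrow{p_i}L_i^*\to0.
\]
Moreover, an isometry $F\colon\lambda_{M_0}\cong\lambda_{M_1}$ satisfies $\partial F=h_*$ if and only if $p_0(E_F)=L_0^*$, where
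\[
E_F:=\{z\in V\mid p_0(z)=p_1(z)\circ F\}.
\]
\end{lemma}
\begin{proof}
This is the homology sequence of the pair $(N,M_{1-i})$, since $H_k(N,M_{1-i};\La)\cong H^{4-k}(M_i;\La)$ and $H_1(M_{1-i};\La)=0$.
The term to the left of $L_{1-i}$ is $H^1(M_i;\La)=H^1(\pi;\La)$.
It is zero if $\pi$ is finite.
If $\pi$ is infinite, it is $\La$-torsion, and so it maps trivially to $L_{1-i}$ by Lemma~\ref{lem:pi2}(2).

Under Poincar\'e duality, $\partial\colon L_i^*\to H_1(\partial M_i;\La)$ is the restriction $H^2(M_i;\La)\to H^2(\partial M_i;\La)$.
Thus $\partial F=h_*$ says that, for every $\beta\in L_1^*$, the classes $\beta\circ F$ and $\beta$ agree on the common boundary.
By Mayer--Vietoris, they agree if and only if $(\beta\circ F,\beta)=(p_0(z),p_1(z))$ for some $z\in V$.
\end{proof}

From now on we regard $L_0$ and $L_1$ as submodules of $V$.
Each is the orthogonal complement of the other, so
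\[
R:=L_0\cap L_1
\]
is the radical of both $\lambda_{M_0}$ and $\lambda_{M_1}$.

\section{Compatible pairs and Lagrangians}
\label{sec:Lagrangian}

This section contains the algebraic core of the proof, which is the construction of the following object.

\begin{definition}
A \emph{complementary Lagrangian} is a submodule $J\subset V$ on which $\lambda$ vanishes and such that $V=J\oplus L_0=J\oplus L_1$.
\end{definition}

Such a $J$ satisfies $J^\perp=J$.
Indeed $J^\perp=J\oplus(J^\perp\cap L_1)$, and the second summand is orthogonal to $J+L_0=V$.

\begin{proposition}
\label{prop:Lagrangian}
Under hypotheses \textup{(i)--(iii)} of Theorem~\ref{thm:Manifolds}, there is a complementary Lagrangian.
\end{proposition}
\begin{proof}
Set $\Delta:=\{x-Fx\mid x\in L_0\}$, so that $E:=E_F$ equals $\Delta^\perp$.
Since $F$ is an isometry, $\Delta\subset E$.
On $E$, the maps $p_0$ and $p_1$ differ by the isomorphism $F^*$, so both have kernel $L_0\cap L_1$.
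By (i) and Lemma~\ref{lem:Union}, we therefore have exact sequences
\[
0\to R\to E\xrightarrow{p_i}L_i^*\to0\qquad(i=0,1).
\]
It follows that any isotropic submodule $J$ with $E=R\oplus J$ is a complementary Lagrangian.

Let $\mathbb{K}$ be the domain $\Z$ if $\pi$ is finite, and the domain $\La$ if $\pi$ is infinite.
We claim that
\begin{equation}
\label{eq:Multiple}
\text{if $z\in E$ is orthogonal to $R$, then $nz\in R+\Delta$ for some nonzero $n\in\mathbb{K}$.}
\end{equation}
Indeed, over the fraction field of $\mathbb{K}$, a functional on $L_1$ that kills the radical is given by pairing with a vector.
Clearing denominators gives $p_1(nz)=p_1(-Fx)=p_1(x-Fx)$ for some $x\in L_0$ and some $n\neq0$.
Then $nz-(x-Fx)\in R$, as claimed.

If $\pi$ is infinite, then $R=0$ by (ii), because a free $\La$-module has no nonzero fixed element.
By~\eqref{eq:Multiple}, the module $E$ is isotropic, and we take $J:=E$.
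Assume from now on that $\pi$ is finite.

\smallskip\noindent
\emph{Step 1: the group $\pi$ acts trivially on $E$ modulo its radical.}
Let $r_1,\dots,r_k$ be a $\Z$-basis of $R$.
The radical $R$ is a summand of the abelian group $L_1$ and $p_1(E)=L_1^*$, so there are $z_1,\dots,z_k\in E$ with $r_i\cdot z_j=\delta_{ij}$.
The Gram matrix of the $r_i$ and $z_i$ is unimodular.
Hence, as abelian groups,
\[
E=R\oplus\langle z_1,\dots,z_k\rangle\oplus D,
\]
where $D$ consists of the elements of $E$ orthogonal to all the $r_i$ and $z_i$.
For $z\in D$, use~\eqref{eq:Multiple} to write $nz=r+\delta$ with $r\in R$ and $\delta\in\Delta$.
Pairing with the $z_i$ shows that $r=0$, so $z$ is orthogonal to $E$.
Thus $D$ is the radical of $E$, and in particular a submodule.

Let $g\in\pi$ and $z\in E$.
Since $\pi$ fixes $R$, the element $gz-z$ is orthogonal to $R$, and so lies in $R\oplus D$.
Hence $(g-1)^2=0$ on the free abelian group $E/D$.
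As $g$ has finite order, it acts as the identity on $E/D$.

\smallskip\noindent
\emph{Step 2: the Lagrangian exists if $E$ is even.}
Suppose that $z\cdot z$ is even for all $z\in E$, and set
\[
z_i':=z_i-\tfrac12(z_i\cdot z_i)r_i-\sum_{j<i}(z_i\cdot z_j)r_j.
\]
Then $z_i'\cdot z_j'=0$ for all $i,j$, so $J:=\langle z_1',\dots,z_k'\rangle\oplus D$ is an isotropic complement of $R$ in $E$.
It contains $D$, so it is a submodule by Step 1.

\smallskip\noindent
\emph{Step 3: one can arrange that $E$ is even.}
If $\pi$ has even order, let $g\in\pi$ have order two.
Represent $z\in E$ by a surface in $\wt N$ whose projection to $N$ is generic.
The involution $g$ acts freely on the intersection points of this surface with its translate, so $z\cdot gz$ is even.
By Step 1, $z\cdot z=z\cdot gz$.

If $\pi$ has odd order and the $L_i$ are even, then the $\wt M_i$ are spin.
The covers have odd degree, so the $M_i$ are spin.
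By (iii), $N$ is spin, and all of $V$ is even.

Finally, suppose that $\pi$ has odd order and that some $v_0\in L_1$ has odd square.
Squares are additive modulo $2$, so the invariant element $v:=\sum_{g\in\pi}gv_0$ has odd square.
For the same reason, $r:=\sum_i(z_i\cdot z_i)r_i$ satisfies $z\cdot z\equiv z\cdot r\pmod 2$ for all $z\in E$.
Define $F'\colon L_0\to L_1$ and $t\colon V\to V$ by
\[
F'x:=Fx+(Fx\cdot v)r,\qquad t(z):=z-(z\cdot r)v.
\]
These are $\La$-isomorphisms, because $v$ and $r$ are invariant and $v\cdot r=0$.
The map $F'$ is an isometry, because $r$ lies in the radical.
For $x\in L_0$ and $z\in V$, expanding gives
\[
t(z)\cdot x=z\cdot x,\qquad t(z)\cdot F'x=z\cdot Fx.
\]
Hence $p_0\circ t=p_0$ and $E_{F'}=t(E)$, so $(F',h)$ is compatible by Lemma~\ref{lem:Union}.
For $z\in E$, we have $t(z)\cdot t(z)\equiv z\cdot z+z\cdot r\equiv0\pmod2$.
Thus $E_{F'}$ is even, and we apply Steps 1 and 2 to $F'$.
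\end{proof}

\section{From Lagrangians to homeomorphisms}
\label{sec:Homeo}

We now prove Theorem~\ref{thm:Manifolds}.
Section~\ref{sub:Homotopy} uses a complementary Lagrangian to build a homotopy equivalence, and Section~\ref{sub:Surgery} replaces it by a homeomorphism.

\subsection{The homotopy equivalence}
\label{sub:Homotopy}

\begin{proposition}
\label{prop:Homotopy}
If there is a complementary Lagrangian $J$, then $h$ extends to a homotopy equivalence $M_0\to M_1$.
\end{proposition}
\begin{proof}
Let $\rho\colon V\to L_1$ be the projection along $J$.
Let $B$ be obtained from $M_1$ by attaching cells of dimension at least $4$ to kill $\pi_k$ for all $k\geq3$.
Up to homotopy, $B$ fibres over $K(\pi,1)$ with fibre $\wt B=K(L_1,2)$.

We first extend the inclusion $M_1\subset B$ to a map $c\colon N\to B$ that induces $\rho$ on $\pi_2$.
The only obstruction to lifting $N\to K(\pi,1)$ to $B$ relative to $M_1$ lies in
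\[
H^3(N,M_1;L_1)\cong H_1(M_0;L_1)=H_1(\pi;L_1),
\]
which is zero by Lemma~\ref{lem:pi2}(2).
A lift $c$ can be altered by any difference class in
\[
H^2(N,M_1;L_1)\cong\Hom_\La(V/L_1,L_1),
\]
and doing so adds the corresponding homomorphism to $c_*\colon V\to L_1$.
Both $c_*$ and $\rho$ are the identity on $L_1$, so we can arrange that $c_*=\rho$.

Next we show that $c_*[N]=0\in H_4(B)$.
Recall that $H_4(K(L_1,2))=\Gamma(L_1)$, and that the cup product of two degree $2$ classes $\alpha,\beta$ evaluates on this group as $\alpha\otimes\beta$.
(This is the K\"unneth formula for a product of copies of $\mathbb{CP}^\infty$.)
Lemma~\ref{lem:pi2}(1) and the Hurewicz theorem for the $3$-connected pair $(B,M_1)$ give
\begin{equation}
\label{eq:H4}
H_4(B)\cong H_4(B,M_1)\cong\pi_4(B,M_1)_\pi\cong H_4(\wt B,\wt M_1)_\pi\cong H_4(\wt B)_\pi=\Gamma(L_1)_\pi.
\end{equation}
For $\alpha,\beta\in L_1^*=H^2(B;\La)$, the map $\alpha\otimes\beta$ therefore sends $c_*[N]$ to
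\[
\langle c^*\alpha\cup c^*\beta,[N]\rangle\in(\La\otimes\La)_\pi\cong\La.
\]
This is the equivariant intersection number of the Poincar\'e duals of $c^*\alpha=\alpha\circ\rho$ and $c^*\beta=\beta\circ\rho$.
These functionals vanish on $J$, so their duals lie in $J^\perp=J$ and the intersection number is zero.
By Lemma~\ref{lem:pi2}(3), $c_*[N]=0$.

The only obstruction to compressing $c|_{M_0}$ into $M_1$ relative to $\partial M_0$ lies in
\[
H^4(M_0,\partial M_0;\pi_4(B,M_1))\cong\pi_4(B,M_1)_\pi\cong H_4(B,M_1),
\]
where it equals $c_*[M_0,\partial M_0]$.
This is the image of $c_*[N]$ under the first map in~\eqref{eq:H4}, so it vanishes.
We obtain a map $f\colon M_0\to M_1$ that extends $h$.
It induces the identity on $\pi$, and on $\pi_2$ it induces $\rho|_{L_0}$, which is an isomorphism because $V=J\oplus L_0$.
The $\wt M_i$ have no homology above degree $2$, so $f$ is a homotopy equivalence by Whitehead's theorem.
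\end{proof}

\subsection{Surgery}
\label{sub:Surgery}
We use the following standard facts about a $4$-manifold $M$ with cyclic fundamental group $\pi$.
Here $f\colon M'\to M$ is a degree one normal map that restricts to a homeomorphism of boundaries, and all bordisms are relative to the boundary.

\begin{enumerate}[label=(S\arabic*)]
\item \emph{If $f$ is a homotopy equivalence, then it is simple.}
Indeed, duality gives $\tau(f)=-\overline{\tau(f)}$, whereas $\Wh(\pi)$ is torsion-free with trivial involution~\cite{Milnor,Oliver}.
\item \emph{There is a normal bordism invariant $\kappa(f)\in H_2(M;\Z_2)$ whose intersection number with any properly embedded surface $\Sigma$ is the Kervaire--Arf invariant of the transverse restriction $f^{-1}(\Sigma)\to\Sigma$.
If $M'$ and $M$ have the same signature, then $\ks(M')-\ks(M)=\kappa(f)\cdot\kappa(f)$, and $f$ is normally bordant to the identity if and only if $\kappa(f)=0$.}
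This is the calculation of $[M/\partial M,G/TOP]$; see~\cite[Section 2]{KT01} and~\cite[Annex C, Section 15]{KS}.
\item \emph{If $f$ is a simple homotopy equivalence that is normally bordant to the identity, then it is homotopic rel.\ boundary to a homeomorphism.}
Cyclic groups are good, so by surgery and the $s$-cobordism theorem~\cite[Sections 7.1 and 11.3]{FQ} it suffices to find a normal bordism with vanishing obstruction in $L_5^s(\La)$.
This group is zero for finite cyclic $\pi$~\cite{Bak,Wall76}.
For $\pi=\Z$, it is generated by the obstruction of $S^1\times E_8\to S^1\times S^4$~\cite{Shaneson}, copies of which can be summed into the bordism along a circle.
\end{enumerate}

The next lemma provides the means to change $\kappa(f)$.

\begin{lemma}
\label{lem:Torus}
There are a framing of $T:=S^1\times S^3$ and a fibre bundle $\eta\colon T\to\RP^2$, surjective on $\pi_1$, each of whose fibres is a torus on which the induced stable framing has Arf invariant one.
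\end{lemma}
\begin{proof}
View $S^3$ as the unit quaternions, and consider the Lie group $G:=\R\times S^3$ with the Hopf map $\wt\eta\colon G\to S^2$, $(s,q)\mapsto q^{-1}\mathbf{i}q$.
Left multiplication by $(1,\mathbf{j})$ changes the sign of $\wt\eta$.
The quotient of $G$ by this transformation is the mapping torus of a rotation of $S^3$, and so is diffeomorphic to $T$.
The map $\wt\eta$ descends to a $\pi_1$-surjective fibre bundle $\eta\colon T\to\RP^2$, and a left-invariant framing of $G$ descends to $T$.

The fibres of $\wt\eta$ are the orbits of the subgroup $A:=\R\times\{e^{\mathbf{i}\vartheta}\}$ under left multiplication.
Each fibre of $\eta$ is therefore a copy of the torus $A/\langle(2,-1)\rangle$.
Along an orbit, both the framing of $G$ and the normal framing pulled back by $\wt\eta$ are $A$-invariant.
So the torus inherits its Lie framing, which has Arf invariant one.
\end{proof}

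\begin{proposition}
\label{prop:Surgery}
If $\ks(M_0)=\ks(M_1)$ and $h$ extends to a homotopy equivalence $f\colon M_0\to M_1$, then $h$ extends to a homeomorphism.
\end{proposition}
\begin{proof}
Regard $f$ as a normal map, with target bundle $\xi$ over $M_1$, and set $a:=\kappa(f)$.
By (S2) and the Wu formula, $\langle w_2(\xi),a\rangle=a\cdot a=0$.

We claim that $a$ is represented by a map $\varphi\colon\RP^2\to M_1$.
There is an exact sequence
\[
\pi_2(M_1)\to H_2(M_1;\Z_2)\to H_2(\pi;\Z_2)\to0.
\]
The last group vanishes unless $\pi$ is finite of even order.
In that case it is $\Z_2$, and the Bockstein to $H_1(\pi;\Z)$ shows that its generator is hit by any $\RP^2\to M_1$ that is nontrivial on $\pi_1$.
So we can start with such a map, or with a constant map, and alter it on the $2$-cell by an element of $\pi_2(M_1)$ to obtain $\varphi$.

The stable bundle $\varphi^*\xi$ has $w_1=w_2=0$, and so it is trivial.
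A trivialisation, together with the framing from Lemma~\ref{lem:Torus}, makes $\varphi\circ\eta\colon T\to M_1$ into a normal map of degree zero.
If a surface $\Sigma\subset M_1$ is transverse to $\varphi$, then its preimage in $T$ consists of fibres of $\eta$, whose number is $a\cdot\Sigma$ modulo $2$.
Each fibre maps to a point and has Arf invariant one, whichever trivialisation was chosen.
Hence the disjoint union $f\sqcup(\varphi\circ\eta)$ has $\kappa=a+a=0$.

We now absorb $T$ into $M_0$.
Choose an embedded circle $C$ in the interior of $M_0$ whose image under $f$ is homotopic to $\varphi\circ\eta(S^1\times\mathrm{pt})$.
After a homotopy, $f$ and $\varphi\circ\eta$ agree on tubular neighbourhoods $S^1\times D^3$ of these two circles.
Join the neighbourhoods, compatibly with orientations, by attaching $S^1\times D^3\times[0,1]$ to the top of $(M_0\sqcup T)\times[0,1]$.
The map to $M_1$ extends over this bordism.
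The obstruction to extending the bundle data lies in $\pi_1(STOP)=\Z_2$.
Since $\eta(S^1\times\mathrm{pt})$ generates $\pi_1(\RP^2)$, we can remove it by changing the trivialisation of $\varphi^*\xi$ by the map $\RP^2\subset\RP^3=SO(3)$.

The complement of an open tubular neighbourhood of $S^1\times\mathrm{pt}$ in $T$ is again $S^1\times D^3$.
So the new end of the bordism is a normal map $f'\colon M_0\to M_1$ that has $\kappa(f')=0$ and agrees with $f$ away from $C$.
By general position, $f'$ and $f$ induce the same maps on $\pi_1$ and $\pi_2$.
By Lemma~\ref{lem:pi2}(1), $f'$ is a homotopy equivalence.
By (S1)--(S3), it is homotopic rel.\ boundary to a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Manifolds}]
Apply Propositions~\ref{prop:Lagrangian},~\ref{prop:Homotopy} and~\ref{prop:Surgery} in turn.
\end{proof}

\section{Surface exteriors}
\label{sec:Exteriors}

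We return to the setting of Theorem~\ref{thm:Main}.
Section~\ref{sub:Radical} verifies hypothesis (ii) of Theorem~\ref{thm:Manifolds} for surface exteriors, and Sections~\ref{sub:Characteristic} and~\ref{sub:Spin} deal with hypothesis (iii).

Write $Y:=\partial X_{S_0}=Y^\circ\cup E_K$, where $Y^\circ$ is the normal circle bundle of $S_0$, and let $\mu$ be a fibre of $Y^\circ$.
Since $X$ is simply-connected and $\pi$ is abelian, $\mu$ generates $\pi$.
In particular $\pi_1(Y)\to\pi$ is onto, and likewise for $S_1$.
The covers of $\mu$, $Y^\circ$, $E_K$ and $\partial E_K$ are connected, so $H_1(\wt Y)$ is generated by the images of $H_1(\wt Y^\circ)$ and $H_1(\wt E_K)$.
Similarly, $H_1(Y)$ is generated by the image of $H_1(Y^\circ)$.

\subsection{The radical}
\label{sub:Radical}

\begin{lemma}
\label{lem:Radical}
The group $\pi$ acts trivially on the radical $R$ of $\lambda_{X_{S_0}}$.
\end{lemma}
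\begin{proof}
The space $\wt Y^\circ$ is a bundle over $S_0$ with fibre $\wt\mu$, and $\pi$ acts on it fibrewise.

If $d=0$, the fibre is a line, so $H_1(\wt Y^\circ)=H_1(S_0)$ is $\La$-torsion, as is the Alexander module $H_1(\wt E_K)$.
Thus $H_1(\wt Y)$, which is the cokernel of the adjoint of $\lambda_{X_{S_0}}$, is torsion.
The form is therefore nonsingular over the fraction field of $\La$, and $R=0$ by Lemma~\ref{lem:pi2}(2).

Let $d>0$.
If $K\neq\emptyset$, then $\Sigma_d(K)$ is a rational homology sphere; for prime $d$ see~\cite[Corollary 9.8]{Lickorish}.
So $H_1(\wt E_K;\Q)$ is spanned by $\wt\mu$.
The group $\pi$ fixes the class of $\wt\mu$ and acts trivially on $H_1(\wt Y^\circ;\Q)/\langle\wt\mu\rangle=H_1(S_0;\Q)$.
Being finite, it acts trivially on $H_1(\wt Y;\Q)$.
It thus acts trivially on $H_2(\wt Y)\cong\Hom(H_1(\wt Y),\Z)$, which surjects onto $R$.
\end{proof}

\subsection{Characteristic surfaces}
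\label{sub:Characteristic}
We recall how $q_S$ is computed on a simple closed curve $\gamma\subset S$~\cite{FK,GM,Matsumoto}.
Suppose that $\gamma$ bounds a generically immersed disc that leaves $S$ normally and whose interior misses $S$.
The normal line of $\gamma$ in $S$ makes some number $m$ of half twists relative to the normal framing that extends over the disc.
Then $q_S(\gamma)=m/2\bmod 2$ if $S$ is orientable, and $q_S(\gamma)=m+2(\gamma\cdot\gamma)\bmod4$ otherwise.

\begin{lemma}
\label{lem:Characteristic}
Suppose that $X$ is not spin, that the $S_i$ are characteristic, and that $\theta$ preserves the quadratic forms.
Then $X_{S_0}\cup_h-X_{S_1}$ is spin for every admissible $H$ covering $\theta$.
\end{lemma}
\begin{proof}
As $S_i$ is characteristic, $X_{S_i}$ has a spin structure $\mathfrak{s}_i$.
We show that $\mathfrak{s}_0$ and $h^*\mathfrak{s}_1$ agree on $Y$.
It suffices to compare them on $\mu$ and on one lift $\gamma'\subset Y^\circ$ of each simple closed curve $\gamma\subset S_0$, since these curves generate $H_1(Y;\Z_2)$.

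The obstruction to extending $\mathfrak{s}_i$ over $X$ lies in $H^2(X,X_{S_i};\Z_2)=\Z_2$ and is detected on a normal disc.
It is nonzero for both $i$, because $X$ is not spin.
So the two structures agree on $\mu$.

By adding meridians, choose $\gamma'$ to be nullhomotopic in $X_{S_0}$.
Then $h(\gamma')$ is nullhomotopic in $X_{S_1}$.
Take immersed discs in the exteriors bounded by these two curves.
The normal framing of the $i$-th disc gives a framing of its boundary curve in $\partial X_{S_i}$.
Modulo two full twists, this framing describes the restriction of $\mathfrak{s}_i$ to the curve.
Extend the discs by radial annuli to discs bounded by $\gamma$ and $\theta(\gamma)$, with twisting numbers $m_0$ and $m_1$.
The equality $q_{S_0}(\gamma)=q_{S_1}(\theta(\gamma))$ gives $m_0\equiv m_1\pmod4$.
Since $H$ matches the radial annuli and the normal lines in the surfaces, $h$ matches the two framings up to an even number of full twists.
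So the two structures agree on $\gamma'$.
\end{proof}

\subsection{Orientable surfaces in spin manifolds}
\label{sub:Spin}

\begin{lemma}
\label{lem:Spin}
Suppose that $X$ is spin, that $d$ is odd, and that the $S_i$ are orientable.
If $H$ is admissible, covers $\theta$, and $(F,h)$ is compatible, then there are $H'$ and $F'$ with the same properties such that $X_{S_0}\cup_{h'}-X_{S_1}$ is spin.
\end{lemma}
\begin{proof}
For a map $u\colon(S_0,\partial S_0)\to(S^1,1)$, let $\Rot(u)$ be the automorphism of $\onu(S_0)$ that rotates the fibre over $x$ by $u(x)$.
Since $\pi_1(SO(2))\to\pi_1(SO(4))$ is onto, $\Rot(u)$ changes each spin structure on $\onu(S_0)$ by the class of $u$ in $H^1(S_0;\Z_2)$.
Every class arises from some $u$, because $S_0$ is orientable with at most one boundary component.
As $d^2$ is odd, we can therefore choose $u$ so that
\[
H':=H\circ\Rot(u^{d^2})
\]
matches the spin structures that the $\onu(S_i)$ inherit from $X$.
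Then $h'$ matches the inherited spin structures on $Y^\circ$, and hence on $Y$.
So $X_{S_0}\cup_{h'}-X_{S_1}$ is spin.

The map $\Rot(u^{d^2})$ lifts to the rotation of the fibres of $\wt Y^\circ$ by $u^d$, which commutes with $\pi$ and extends by the identity over $\wt E_K$.
Thus $H'$ is admissible and identifies the knot groups in the same way as $H$.
Let $\alpha\in H^1(\wt Y)$ be represented by the pullback of $u$ on $\wt Y^\circ$ and by the constant map on $\wt E_K$.
The lift acts on $H_1(\wt Y)$ by
\begin{equation}
\label{eq:Rot}
y\mapsto y+d\,\alpha(y)\,\wt\mu.
\end{equation}

It remains to realise~\eqref{eq:Rot} by an isometry of $L:=H_2(X_{S_0};\La)$.
Let $r\in R$ be the image of the Poincar\'e dual of $\alpha$, with the sign chosen so that $\beta(r)=\alpha(\partial\beta)$ for all $\beta\in\Hom_\Z(L,\Z)$.
Summing the $\pi$-translates of a preimage of $\wt\mu$ under $\partial$ gives an invariant $\psi\in\Hom_\Z(L,\Z)$ with $\partial\psi=d\,\wt\mu$.
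Note that $\psi(r)=d\,\alpha(\wt\mu)=0$.
Since $r$ lies in the radical and is invariant by Lemma~\ref{lem:Radical}, the formula $G(x):=x-\psi(x)r$ defines a $\La$-linear isometry with inverse $x\mapsto x+\psi(x)r$.
We have
\[
\partial G(\partial\beta)=\partial(\beta\circ G^{-1})=\partial\beta+\beta(r)\,\partial\psi=\partial\beta+d\,\alpha(\partial\beta)\,\wt\mu.
\]
So $\partial G$ is the map~\eqref{eq:Rot}, and $F':=F\circ G$ satisfies $\partial F'=h'_*$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
We begin with $(1)\Rightarrow(3)$.
By the uniqueness of normal bundles~\cite[Section 9.3]{FQ}, a homeomorphism as in (1) can be isotoped, relative to $S_0\cup\partial X$, so that it restricts to a bundle isomorphism $H\colon\onu(S_0)\to\onu(S_1)$.
Its restriction to the exteriors extends $h$.
Thus $H$ is admissible, and the induced isometry $F$ gives a compatible pair that preserves the relative $k$-invariants.
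The union $X_{S_0}\cup_h-X_{S_1}$ is homeomorphic to the double of $X_{S_0}$, which gives (a).
The naturality of the quadratic forms gives (b).
The implication $(3)\Rightarrow(2)$ is immediate.

We prove $(2)\Rightarrow(1)$ by applying Theorem~\ref{thm:Manifolds} to $M_i:=X_{S_i}$.
Hypothesis (i) is assumed, and (ii) is Lemma~\ref{lem:Radical}.
Hypothesis (iv) holds because $\onu(S_i)$ is smoothable, so that $\ks(X_{S_i})=\ks(X)$ by additivity~\cite[Theorem 9.2]{FNOP}.
For (iii), we may assume that $d$ is odd and that the exteriors are spin.
There are three cases.
\begin{itemize}
\item If $X$ is not spin, then $w_2(X)$ is a nonzero class that vanishes on $X_{S_i}$.
It is thus the image of the generator of $H^2(X,X_{S_i};\Z_2)$, so $S_i$ is characteristic.
By (b) and Lemma~\ref{lem:Characteristic}, the union is spin.
\item If $X$ is spin and the $S_i$ are orientable, then Lemma~\ref{lem:Spin} lets us change $H$ and $F$, without changing $\theta$, so that the union is spin.
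\item If $X$ is spin and the $S_i$ are nonorientable, then the meridian is conjugate to its inverse.
Hence $d=1$, and the union is spin by (a).
\end{itemize}
Theorem~\ref{thm:Manifolds} now extends $h$ to a homeomorphism $X_{S_0}\to X_{S_1}$.
Its union with $H$ is a homeomorphism $(X,S_0)\to(X,S_1)$ that extends $\theta$ and is the identity on $\partial X$.

It remains to prove the last sentence of the theorem.
For spheres and discs, $H_1(S_i;\Z_2)=0$ and there is nothing to check.
For the other two cases we use the Guillou--Marin congruence, which holds modulo $8$ for locally flat surfaces~\cite[Sections 6 and 9]{KT90}.
It says that the Brown invariant of a closed characteristic surface with Euler number $e$ is congruent modulo $4$ to $(\sigma(X)-e)/2$, up to a universal sign.
For a projective plane, the Brown invariant is the value $\pm1$ of $q_{S_i}$ on the generator of $H_1(S_i;\Z_2)=\Z_2$.
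This value is therefore the same for $i=0,1$.
For Moebius bands, cap off $(X,S_i)$ with a pushed-in Seifert surface for $K$ in $D^4$.
The Seifert surface is orientable and so contributes a multiple of $4$ to the Brown invariant, and the same argument applies.
\end{proof}

\end{document}
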